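\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\Var}{\operatorname{Var}}

\title{Incompressible limit for exclusion processes with collisions:\\ arbitrary velocity sets and the optimal range of the asymmetry}
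\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the incompressible limit of weakly asymmetric simple exclusion processes coupled through collisions for every finite velocity set, with no ergodicity or spectral gap assumption. For an asymmetry of size $N^{-1+a}$, $a\in(0,1)$, in dimension $d$, the limit holds in the sense of relative entropy if and only if $2a<d$. The limit equation lives on the space of collision invariants, and we determine when it reduces to the mass-momentum equation of van Meurs, Tsunoda and Xu. We also derive the incompressible Navier--Stokes equation in dimensions two and three, and prove a polynomial spectral gap estimate for all velocity sets. The main tool is a Boltzmann--Gibbs principle which does not use canonical ensembles.
\end{abstract}

\tableofcontents

\section{Introduction}

It is not known how to derive the incompressible Navier--Stokes equation from a Hamiltonian particle system at positive density. Stochastic lattice gases are the usual testing ground for this problem. They retain the conservation of mass and momentum, and their randomness supplies the mixing which one cannot prove for deterministic dynamics.

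In the lattice gas of Esposito, Marra and Yau \cite{EMY}, particles on the discrete torus $\T_N^d$ carry velocities from a finite set $\cV\subset\R^d$. Particles with the same velocity perform an asymmetric exclusion process, and particles on the same site collide. The limit studied in \cite{EMY}, and later by Quastel and Yau \cite{QY}, concerns perturbations of equilibrium of size $N^{-1}$ and requires $d\ge3$. Beltr\'an and Landim \cite{BL} treated larger perturbations in all dimensions, using mesoscopic jumps and a spectral gap hypothesis. For nearest-neighbor jumps and a single species, Jara, Landim and Tsunoda \cite{JLT} obtained the viscous Burgers equation from the entropy estimate of Jara and Menezes \cite{JM}. Entropy estimates for general symmetric gradient exclusion processes have recently been proved in \cite{LS}.

The closest work to ours is that of van Meurs, Tsunoda and Xu \cite{MTX}. They consider nearest-neighbor jumps with asymmetry $N^{-1+a}$, collisions, and perturbations of size $N^{-a}$. Their main theorem assumes a spectral gap of order $M^{-\kappa}$ in boxes of size $M$, and $a<d/(\kappa+2d)$. They verify the gap when $\cV$ is a suitable union of opposite pairs. For $\cV=\{\pm e_1,\pm e_2,\pm e_3\}$ the resulting range is $a<3/29$. They expect the limit to hold whenever mass and momentum are the only conserved quantities, and they leave the spectral gap for general $\cV$ open.

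We study the same model and obtain the following.
\begin{enumerate}
\item The incompressible limit holds for \emph{every} finite $\cV$ and \emph{every} $a\in(0,1)$ with $2a<d$, with an explicit rate. It fails in the remaining case $d=1$, $a\ge\frac12$ (Theorem \ref{t}).
\item The limit equation has one unknown for each independent collision invariant. It reduces to the equation of \cite{MTX} exactly under an algebraic condition on $\cV$ (Proposition \ref{p:closure}). This confirms the expectation of \cite{MTX} when mass and momentum span the collision invariants. Ergodicity alone is not enough, and \cite[Theorem 2.7]{MTX} needs this condition as an additional hypothesis.
\item Away from half filling we obtain the incompressible Navier--Stokes equation, with its pressure, for explicit velocity sets in $d=2,3$ and all $a\in(0,1)$ (Theorem \ref{t:NS}).
\item A polynomial spectral gap estimate holds on every ergodic component, for every $\cV$ (Proposition \ref{p:gap}). The other results do not rely on it.
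\end{enumerate}

We use Yau's relative entropy method \cite{Yau}. The entropy production consists of products of two centered occupation variables and of a linear term. The products can be estimated one species at a time, as in \cite{JM}. The limit equation cancels only the part of the linear term along the collision invariants, and the remaining part is the obstacle created by the collisions. Our observation is that this part equals a combination of collision currents plus products of variables of \emph{different} species. The currents are controlled by the Dirichlet form of the collisions, and the new products by that of the exclusion dynamics. No equivalence of ensembles is needed.

We do not treat the strongly asymmetric case $a=1$ of \cite{EMY}, non-smooth solutions or boundary effects. The range of $a$ is optimal, but we do not claim that the rate is.

Section \ref{s:setting} contains the model and the statements. In Section \ref{s:ent} we compute the entropy production and deduce the limit theorems from the Boltzmann--Gibbs principle, which is proved in Section \ref{s:BG}. Section \ref{s:sharp} shows that the range of $a$ is optimal, and Section \ref{s:V} proves the statements on velocity sets.

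\section{Setting and main result}\label{s:setting}

Fix $d\ge1$, a non-empty finite set $\cV\subset\R^d$ and $a\in(0,1)$, and put
\[
 \e:=N^{-a}.
\]
We write $x,y$ for sites of $\T_N^d=(\Z/N\Z)^d$ and $\xi$ for points of $\T^d=(\R/\Z)^d$. A configuration is an element $\eta=(\eta_x(v))$ of $X_N:=\{0,1\}^{\T_N^d\times\cV}$, and $\eta_x$ is regarded as a vector in the Euclidean space $\R^\cV$. The generator is $L_N=N^2(L_N^{ex}+L_N^c)$, where
\begin{align*}
 L_N^{ex}f(\eta)&=\sum_{v\in\cV}\sum_{|x-y|=1}\Big(1+\frac{(y-x)\cdot v}{\e N}\Big)\eta_x(v)\big(1-\eta_y(v)\big)\big[f(\eta^{x,y,v})-f(\eta)\big],\\
 L_N^cf(\eta)&=\sum_{x\in\T_N^d}\sum_{q\in\cQ}p(x,q,\eta)\big[f(\eta^{x,q})-f(\eta)\big].
\end{align*}
Here $\eta^{x,y,v}$ is $\eta$ with $\eta_x(v)$ and $\eta_y(v)$ exchanged. The set $\cQ$ consists of the quadruples $q=(v,w,v',w')$ of distinct elements of $\cV$ with $v+w=v'+w'$, and
\[
 p(x,q,\eta):=\eta_x(v)\eta_x(w)\big(1-\eta_x(v')\big)\big(1-\eta_x(w')\big).
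\]
The configuration $\eta^{x,q}$ arises by flipping these four variables. The reverse collision is $\bar q:=(v',w',v,w)$. We always take $N$ so large that $|v|\le\e N/2$ on $\cV$. The law at time $t$ of the process started from $\mu^N$ is denoted by $\mu_t^N$.

\subsection{Conserved quantities}

For $q=(v,w,v',w')\in\cQ$ let $\gamma_q\in\R^\cV$ be equal to $1$ at $v,w$, to $-1$ at $v',w'$, and to $0$ elsewhere. The space of \emph{collision invariants} is
\[
 \cI:=\{\psi\in\R^\cV:\ \psi\cdot\gamma_q=0\text{ for all }q\in\cQ\}.
\]
The quantity $\sum_x\psi\cdot\eta_x$ is conserved for each $\psi\in\cI$. Mass and momentum correspond to the subspace $\cA\subset\cI$ of affine functions of $v$. We denote the orthogonal projections onto $\cI$ and $\cA$ by $\Pi$ and $\Pi_0$.

\subsection{Reference measures}

Let $\theta(\alpha):=e^\alpha/(1+e^\alpha)$ and $\chi(\rho):=\rho(1-\rho)$, so that $\theta'=\chi\circ\theta$. For $\lambda:\T^d\to\cI$, let $\nu_\lambda^N$ be the product measure under which $\eta_x(v)$ has mean $\theta(\lambda_v(x/N))$. Since $\lambda\cdot\gamma_q=0$, the weight of a configuration under $\nu_\lambda^N$ does not change in a collision. Hence $L_N^c$ is reversible for $\nu_\lambda^N$. If $\lambda$ is constant, then $\nu^N_\lambda$ is invariant for $L_N$; see \eqref{V}.

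The relative entropy $H(\mu|\nu):=\sum_\eta\mu(\eta)\log(\mu(\eta)/\nu(\eta))$ satisfies the entropy inequality $E_\mu[F]\le H(\mu|\nu)+\log E_\nu[e^F]$. Taking $F=\log(d\nu_\lambda^N/d\nu^N_{\lambda'})$ and computing the last expectation factor by factor, we find for uniformly bounded $\lambda,\lambda'$ that
\begin{equation}\label{compare}
 H(\mu|\nu_{\lambda'}^N)\le2H(\mu|\nu_\lambda^N)+CN^d\|\lambda-\lambda'\|_\infty^2 .
\end{equation}

\subsection{Informal derivation of the incompressible limit}

If species $v$ has density $\rho_v$, its mean current is approximately $-\nabla\rho_v+2\e^{-1}\chi(\rho_v)v$. The collisions disappear from the balance equations after applying $\Pi$. We therefore expect $\Pi R\approx0$, where
\begin{equation}\label{R}
 R_v:=\partial_t\rho_v-\Delta\rho_v+\frac2\e\,v\cdot\nabla\chi(\rho_v).
\end{equation}
Substituting $\rho_v\approx\frac12+\e u_v$ with $u$ taking values in $\cI$ gives
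\begin{equation}\label{PDE}
 \partial_tu=\Delta u+2\,\Pi\big[v\cdot\nabla(u_v^2)\big],
\end{equation}
where the bracket denotes the vector of $\R^\cV$ with the displayed components. Like any such semilinear parabolic system, \eqref{PDE} has a unique smooth solution for a short time for smooth initial data \cite[Chapter 15]{Tay}.

\subsection{Main result}

Let $C^{1,3}$ denote the functions with one continuous derivative in time and three in space. Put
\[
 g_1(N):=N,\qquad g_2(N):=\log N,\qquad g_d(N):=1\quad(d\ge3).
\]

\begin{thm}[Main]\label{t}
Let $\cV$ be any non-empty finite subset of $\R^d$ and let $a\in(0,1)$. Let $u\in C^{1,3}([0,T]\times\T^d;\cI)$ solve \eqref{PDE}, and set $\nu_t^N:=\nu^N_{4\e u(t,\cdot)}$.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C$ such that for all large $N$, all $\mu^N$ and all $t\in[0,T]$,
\begin{equation}\label{main}
 H(\mu_t^N|\nu_t^N)\le C\big(H(\mu^N|\nu_0^N)+N^{d-2}g_d(N)+N^{d-6a}\big).
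\end{equation}
In particular, if $2a<d$ and $H(\mu^N|\nu_0^N)=o(N^{d-2a})$, then $H(\mu_t^N|\nu_t^N)=o(N^{d-2a})$ uniformly in $t\in[0,T]$.
\item Let $2a\ge d$, that is, $d=1$ and $a\ge\frac12$. If the initial momentum $\sum_vv\,u_v(0,\cdot)$ is not constant and $\mu^N=\nu_0^N$, then there is $t\in(0,T]$ for which $H(\mu_t^N|\nu_t^N)$ is not $o(N^{d-2a})$.
\end{enumerate}
\end{thm}

Initial data as in (ii) exist unless $\cV=\{0\}$. Apart from this trivial case, the condition $2a<d$ is thus necessary and sufficient.

\begin{cor}\label{c}
In the setting of Theorem \ref{t}, let $2a<d$ and $H(\mu^N|\nu_0^N)=o(N^{d-2a})$. Then for every $t\in[0,T]$ and every continuous $F:\T^d\to\R^\cV$,
\[
 N^{a-d}\sum_{x,v}F_v\Big(\frac xN\Big)\Big(\eta_x(v)-\frac12\Big)\longrightarrow\int_{\T^d}F(\xi)\cdot u(t,\xi)\,d\xi\qquad\text{in }L^2(\mu_t^N).
\]
\end{cor}

\begin{proof}
Let $\rho_x:=E_{\nu_t^N}[\eta_x]$ and $Y:=N^{-d/2}\sum_xF(x/N)\cdot(\eta_x-\rho_x)$. By Hoeffding's inequality, $E_{\nu_t^N}[e^{cY^2}]\le2$ for some $c>0$ independent of $N$. The entropy inequality gives $cE_{\mu_t^N}[Y^2]\le H(\mu_t^N|\nu_t^N)+\log2$, so $N^{a-d/2}Y\to0$ in $L^2(\mu_t^N)$. Finally, $N^a(\rho_x(v)-\frac12)-u_v(t,x/N)\to0$ uniformly in $x$.
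\end{proof}

\subsection{Discussion on the velocity sets}\label{s:disc}

We first compare Theorem \ref{t} with \cite{MTX}. Assume, as is done there, that the vectors $\bv:=(1,v)$, $v\in\cV$, span $\R^{d+1}$. The equation of \cite{MTX} for the mass-momentum field $\bphi$ is
\begin{equation}\label{MTX}
 \partial_t\bphi=\Delta\bphi+\sum_v(\bv\cdot A\bphi)\big(\bv\cdot A(v\cdot\nabla)\bphi\big)\bv,\qquad A:=2\Big[\sum_v\bv\otimes\bv\Big]^{-1}.
\end{equation}
The substitution $\tilde u_v=\frac12\bv\cdot A\bphi$, whose inverse is $\bphi=\sum_v\bv\tilde u_v$, turns it into
\begin{equation}\label{PDE0}
 \partial_t\tilde u=\Delta\tilde u+2\,\Pi_0\big[v\cdot\nabla(\tilde u_v^2)\big],\qquad\tilde u\in\cA .
\end{equation}
Their reference measure is $\tilde\nu_t^N:=\nu^N_{\tilde\lambda(t,\cdot)}$, where $\tilde\lambda\in\cA$ is such that $\sum_v\bv\eta_x(v)$ has mean $\frac12\sum_v\bv+\e\bphi(t,x/N)$. Consider the condition
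\begin{equation}\label{closure}
 \Pi P=\Pi_0P\quad\text{for every polynomial $P$ in $v$ of degree at most $3$.}
\end{equation}

\begin{prop}\label{p:closure}
Let the vectors $\bv$ span $\R^{d+1}$ and let $2a<d$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{closure} holds, in particular if $\cI=\cA$, then \eqref{main} holds with $\tilde\nu^N$ in place of $\nu^N$ for every $C^{1,3}$ solution of \eqref{MTX}.
\item If \eqref{closure} fails, there is a smooth solution $\bphi$ of \eqref{MTX} with the following property. For $\mu^N=\tilde\nu_0^N$ and all small $t>0$, the rescaled mass-momentum field converges to a limit different from $\bphi(t,\cdot)$, and $H(\mu_t^N|\tilde\nu_t^N)$ is not $o(N^{d-2a})$.
\end{enumerate}
\end{prop}

Collision invariants outside $\cA$ are known as spurious invariants in the lattice gas literature; see \cite{FHP}. The next remark shows that ergodicity does not exclude them.

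\begin{rem}\label{r:ex}
(a) Let $d=1$ and $\cV=\{\pm1,\pm\sqrt2\}$. This set satisfies the hypotheses of \cite[Theorem 2.7]{MTX}, by \cite[Proposition 2.6]{MTX}. But $v^3\in\cI\setminus\cA$, so \eqref{closure} fails, and with it the conclusion of that theorem. The step that breaks down is the equivalence of ensembles in the proof of \cite[Lemma 4.3]{MTX}: fixing the momentum fixes two integer quantities here, not one.

(b) More generally, let $\cV=\{v_*\pm v_1,\dots,v_*\pm v_n\}$, where the $v_i$ span $\R^d$ and are independent over $\Z$. This is the class of \cite{MTX}. The space $\cI$ is spanned by the constants and the odd functions of $v-v_*$. If $n=d$, then $\cI=\cA$. Conversely, \eqref{closure} implies that the linear functions of $v-v_*$ on $\cV$ are stable under multiplication by quadratic forms in $v-v_*$. They then exhaust the odd functions, so $n=d$.

(c) Model II of \cite{EMY} consists of the reflections and permutations of $(1,1,\varpi)$, with $\varpi^2=3+\sqrt{10}$. As $\varpi$ is irrational, a collision either preserves the unordered pair of first coordinates, or these sum to zero before and after. So the cube of the first coordinate lies in $\cI\setminus\cA$. Theorem \ref{t} applies to this model, but \eqref{MTX} does not.

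(d) If $\cV\subset\mathbb Q^d$ and the dynamics is ergodic for given mass and momentum for all large $N$, then $\cI=\cA$. Indeed, $\cA^\perp$ is spanned by integer vectors. Two configurations whose particle numbers differ by such a vector communicate, so the vector lies in $\cI^\perp$.
\end{rem}

At density $\frac12$ we have $\chi'=0$, which is why no pressure appears in \eqref{PDE}. At other densities it does appear. Assume that $\cI=\cA$, that $\cV=-\cV$, and that for some $m_2,m_4>0$ the coordinates of the velocities satisfy
\begin{equation}\label{iso}
 \sum_vv_iv_j=m_2\delta_{ij},\qquad\sum_vv_iv_jv_kv_l=m_4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
In Section \ref{s:ex} we verify these assumptions for the seven-velocity set of \cite{FHP} in $d=2$, formed by $0$ and the sixth roots of unity, and for $\cV=\{v\in\Z^3:4\le|v|^2\le6\}$. Fix $\alpha\in\R$ such that the derivatives $\theta_k:=\theta^{(k)}(\alpha)$ satisfy $\theta_2\theta_3\ne0$, and put $c_*:=2\theta_3m_4/(\theta_1m_2)$.

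\begin{thm}\label{t:NS}
Let $d\ge2$ and $a\in(0,1)$, and let $\cV$ and $\alpha$ be as above. Let $(U,P)\in C^{1,3}$ solve
\[
 \partial_tU+(U\cdot\nabla)U+\nabla P=\Delta U,\qquad\operatorname{div}U=0\qquad\text{on }[0,T]\times\T^d.
\]
Define $w:=U/c_*$, define $s$ by $2\theta_2m_2s+\theta_3m_4|w|^2=\theta_1m_2P/c_*$, and let $\nu_t^N:=\nu^N_{\lambda(t,\cdot)}$ with $\lambda_v:=\alpha+\e\,v\cdot w+\e^2s$. Then \eqref{main} holds with $N^{d-4a}$ in place of $N^{d-6a}$. If $H(\mu^N|\nu_0^N)=o(N^{d-2a})$, the momentum field $N^{a-d}\sum_{x,v}v\,\eta_x(v)\delta_{x/N}$ at time $t$ converges to $\theta_1m_2U(t,\cdot)/c_*$ in the sense of Corollary \ref{c}.
\end{thm}

Finally, let $\cL_M$ be the generator of the dynamics in $\Lambda_M:=\{-M,\dots,M\}^d$ made of the collisions and of symmetric exclusion jumps, all at rate one.

\begin{prop}\label{p:gap}
For every finite $\cV$ there are $C$ and $\kappa$ such that for all $M\ge1$, every communicating class $Y$ of $\cL_M$ and all $f:Y\to\R$,
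\[
 \Var_\nu(f)\le CM^\kappa\langle f,-\cL_Mf\rangle_\nu ,
\]
where $\nu$ is the uniform measure on $Y$.
\end{prop}

Hence the spectral gap hypothesis \cite[Assumption 2.5]{MTX} is equivalent to the ergodicity of $\cL_M$ for given mass and momentum.

\section{Proof of Theorems \ref{t}(i) and \ref{t:NS}: the relative entropy method}\label{s:ent}

Both theorems follow from an estimate for general profiles.

\begin{prop}\label{p:ent}
Let $K,T>0$. For each $N$, let $\lambda\in C^{1,3}([0,T]\times\T^d;\cI)$ satisfy
\begin{equation}\label{lam}
 |\lambda|+|\partial_t\lambda|\le K,\qquad|\nabla\lambda|+|\nabla^2\lambda|+|\nabla^3\lambda|\le K\e .
\end{equation}
Let $\nu_t^N:=\nu^N_{\lambda(t,\cdot)}$, and define $R$ by \eqref{R} with $\rho_v:=\theta(\lambda_v)$. Then there is $C=C(d,\cV,K,T)$ such that for all large $N$ and all $t\in[0,T]$,
\[
 H(\mu_t^N|\nu_t^N)\le C\big(H(\mu^N|\nu_0^N)+N^{d-2}g_d(N)+N^d\|\Pi R\|_\infty^2\big).
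\]
\end{prop}

\subsection{Notation}\label{s:not}

Constants $C$ and $O(\cdot)$ terms are uniform in $N,t,x$. The index $j$ runs over $1,\dots,d$. We suppress $t$, and often $v$, and write
\[
 \rho_x(v):=\theta\big(\lambda_v(x/N)\big),\qquad\omega_x(v):=\frac{\eta_x(v)-\rho_x(v)}{\chi(\rho_x(v))}.
\]
Under $\nu=\nu_\lambda^N$ the $\omega_x(v)$ are independent, centered and uniformly bounded. We have
\begin{equation}\label{basic}
 \frac{\eta_x}{\rho_x}=1+(1-\rho_x)\omega_x,\qquad\frac{1-\eta_x}{1-\rho_x}=1-\rho_x\omega_x .
\end{equation}
For $y=x+e_j$ this gives
\begin{equation}\label{Theta}
 \Theta_{x,j}:=\frac{\eta_y(1-\eta_x)}{\rho_y(1-\rho_x)}-\frac{\eta_x(1-\eta_y)}{\rho_x(1-\rho_y)}=\omega_y-\omega_x+(\rho_y-\rho_x)\omega_x\omega_y .
\end{equation}
For a density $f$ with respect to $\nu$, let $D(f):=\sum_{x,j,v}D_{x,j,v}+\sum_{x,q}D_{x,q}$, where
\begin{align*}
 D_{x,j,v}&:=E_\nu\Big[\big(\sqrt{f(\eta^{x,x+e_j,v})}-\sqrt{f(\eta)}\big)^2\Big],\\
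 D_{x,q}&:=E_\nu\Big[p(x,q,\eta)\big(\sqrt{f(\eta^{x,q})}-\sqrt{f(\eta)}\big)^2\Big].
\end{align*}

\subsection{Entropy production}

Let $f_t:=d\mu_t^N/d\nu_t^N$, and let $L_N^*$ be the adjoint of $L_N$ in $L^2(\nu_t^N)$. For $t>0$,
\[
 \frac d{dt}H(\mu_t^N|\nu_t^N)=E_{\mu_t^N}\big[L_N\log f_t-\partial_t\log\nu_t^N\big].
\]
We use $A\log(B/A)\le B-A-(\sqrt B-\sqrt A)^2$ and the fact that all jump rates are at least $N^2/2$. This gives Yau's inequality in the form of \cite[Lemma A.1]{JM}:
\begin{equation}\label{Yau}
 \frac d{dt}H(\mu_t^N|\nu_t^N)\le-\frac{N^2}2D(f_t)+E_{\mu_t^N}[V_t],\qquad V_t:=L_N^*1-\partial_t\log\nu_t^N .
\end{equation}

The collisions do not contribute to $L_N^*1$, by reversibility. Fix $v$ and a bond $(x,y)$ with $y=x+e_j$. Its two jump rates are $c_\pm:=N^2\pm Nv_j/\e$, and its contribution to $L_N^*1$ is
\[
 \eta_y(1-\eta_x)\Big(c_+\frac{\rho_x(1-\rho_y)}{\rho_y(1-\rho_x)}-c_-\Big)+\eta_x(1-\eta_y)\Big(c_-\frac{\rho_y(1-\rho_x)}{\rho_x(1-\rho_y)}-c_+\Big)=J_{x,j}\Theta_{x,j}.
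\]
Here $J_{x,j}:=c_+\rho_x(1-\rho_y)-c_-\rho_y(1-\rho_x)$ is the mean current, that is,
\begin{equation}\label{J}
 J_{x,j}=N^2(\rho_x-\rho_y)+\frac{Nv_j}\e\big(\chi(\rho_x)+\chi(\rho_y)+(\rho_y-\rho_x)^2\big).
\end{equation}
Since $\partial_t\log\nu_t^N=\sum_{x}\partial_t\rho_x\cdot\omega_x$, identity \eqref{Theta} and a summation by parts yield
\begin{equation}\label{V}
 V_t=-\sum_xr_x\cdot\omega_x+\sum_{x,j,v}b_{x,j}(v)\,\omega_x(v)\,\omega_{x+e_j}(v),
\end{equation}
where, for each species,
\[
 r_x:=\partial_t\rho_x+\sum_j(J_{x,j}-J_{x-e_j,j}),\qquad b_{x,j}:=J_{x,j}(\rho_{x+e_j}-\rho_x).
\]
By \eqref{lam}, the spatial derivatives of $\rho$ and $\chi(\rho)$ of orders one to three are $O(\e)$. Thus $J_{x,j}=O(N/\e)$ and $\rho_{x+e_j}-\rho_x=O(\e/N)$. A Taylor expansion in \eqref{J} then gives
\begin{equation}\label{rb}
 b_{x,j}=O(1),\qquad r_x=R(t,x/N)+O(N^{-1})=O(1).
\end{equation}

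\subsection{Application of the Boltzmann--Gibbs principle}

By \eqref{rb}, Theorem \ref{t:BG} below applies to \eqref{V}, and $\sum_x|\Pi r_x|^2\le CN^d\|\Pi R\|_\infty^2+CN^{d-2}$. Taking $\delta=\frac12$ there, we obtain from \eqref{Yau}
\[
 \frac d{dt}H(\mu_t^N|\nu_t^N)\le C\big(H(\mu_t^N|\nu_t^N)+N^{d-2}g_d(N)+N^d\|\Pi R\|_\infty^2\big).
\]
Gronwall's lemma completes the proof of Proposition \ref{p:ent}. \qed

\subsection{Choice of the profile}

\begin{proof}[Proof of Theorem \ref{t}(i)]
The profile $\lambda=4\e u$ satisfies \eqref{lam}. We have $\rho_v=\frac12+\frac12\tanh(2\e u_v)=\frac12+\e u_v+O(\e^3)$ and $\chi(\rho_v)=\frac14-\e^2u_v^2+O(\e^4)$, and these expansions can be differentiated. Hence
\[
 R_v=\e\big(\partial_tu_v-\Delta u_v-2v\cdot\nabla(u_v^2)\big)+O(\e^3).
\]
By \eqref{PDE}, $\Pi R=O(\e^3)$, and \eqref{main} follows from Proposition \ref{p:ent}. If $2a<d$ and $a<1$, then $N^{d-2}g_d(N)=o(N^{d-2a})$, which gives the last assertion.
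\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NS}]
Again \eqref{lam} holds. Expanding $\theta$ and $\chi\circ\theta=\theta'$ around $\alpha$ gives
\[
 R_v=2\theta_2\,v\cdot\nabla(v\cdot w)+\e\Big(\theta_1v\cdot(\partial_tw-\Delta w)+2\theta_2\,v\cdot\nabla s+\theta_3\,v\cdot\nabla(v\cdot w)^2\Big)+O(\e^2).
\]
The first term is even in $v$ and the second is odd. By \eqref{iso} and $\operatorname{div}w=0$, we get $\sum_vR_v=O(\e^2)$ and
\[
 \sum_vvR_v=\e\Big(\theta_1m_2(\partial_tw-\Delta w)+2\theta_3m_4(w\cdot\nabla)w+\nabla\big(2\theta_2m_2s+\theta_3m_4|w|^2\big)\Big)+O(\e^2).
\]
The coefficient of $\e$ equals $\theta_1m_2c_*^{-1}(\partial_tU-\Delta U+(U\cdot\nabla)U+\nabla P)=0$. Since $\cI=\cA$, we conclude that $\Pi R=O(\e^2)$, and Proposition \ref{p:ent} gives the entropy bound. The convergence follows as in Corollary \ref{c}, because $\e^{-1}\sum_vv\rho_v\to\theta_1m_2w$ uniformly.
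\end{proof}

\section{Boltzmann--Gibbs principle}\label{s:BG}

In this section time plays no role. We fix $K>0$ and $\lambda:\T^d\to\cI$ with $|\lambda|+|\nabla\lambda|\le K$, and keep the notation of Section \ref{s:not}. Let $\mu=f\nu$ be any probability measure on $X_N$, and let $H:=H(\mu|\nu)$. Constants depend only on $d,\cV,K$, and on $\delta$ where indicated.

\begin{thm}\label{t:BG}
Let $r_x\in\R^\cV$ and $b_{x,j}(v)\in\R$ be deterministic and bounded by $K$. Then for every $\delta>0$ and all large $N$,
\begin{multline*}
 E_\mu\Big[\sum_xr_x\cdot\omega_x+\sum_{x,j,v}b_{x,j}(v)\,\omega_x(v)\,\omega_{x+e_j}(v)\Big]\\
 \le\delta N^2D(f)+C_\delta\Big(H+N^{d-2}g_d(N)+\sum_x|\Pi r_x|^2\Big).
\end{multline*}
\end{thm}

The proof closes this section. It rests on Lemma \ref{l:prod}, a multi-species version of the main lemma of \cite{JM}. The use of flows to prove such an estimate is due to \cite{JM}. We give a complete proof, in which an ordering of the variables takes care of the error terms. We begin with two concentration estimates of a standard type.

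\begin{lem}\label{l:mart}
Order $\T_N^d\times\cV$ totally, and suppose that $Z_x(v)$ depends only on the occupation variables strictly before $(x,v)$. Then
\[
 E_\mu\Big[\sum_{x,v}\omega_x(v)Z_x(v)\Big]\le H+CE_\mu\Big[\sum_{x,v}Z_x(v)^2\Big].
\]
\end{lem}

\begin{proof}
Integrate the variables in decreasing order, using Hoeffding's lemma at each step. This shows that $E_\nu[\exp\sum_{x,v}(\omega_x(v)Z_x(v)-CZ_x(v)^2)]\le1$. Now apply the entropy inequality.
\end{proof}

We call a family of functions $(h_x)_{x\in\T_N^d}$ \emph{admissible} if $|h_x|\le K$, $E_\nu[h_x]=0$, and $h_x$ depends only on $\eta_x,\eta_{x-e_1},\dots,\eta_{x-e_d}$. For $k:\T_N^d\to\R$ we put $(k*h)_y:=\sum_xk(y-x)h_x$, and we write $\|k\|_p$ for the unnormalized $\ell^p$ norm.

\begin{lem}\label{l:sq}
If $h$ is admissible, then $E_\mu\big[\sum_y(k*h)_y^2\big]\le C\big(\|k\|_1^2H+N^d\|k\|_2^2\big)$.
\end{lem}

\begin{proof}
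By greedy coloring, $\T_N^d$ splits into at most $(d+1)^2+1$ classes, within each of which the $h_x$ are independent under $\nu$. H\"older's inequality and Hoeffding's lemma give a constant $c$ with $E_\nu[e^{s\cdot h}]\le e^{c|s|^2/2}$ for all $s\in\R^{\T_N^d}$.

Let $B$ be the convolution by $k\ne0$. Its singular values satisfy $s_i\le\|k\|_1$ and $\sum_is_i^2=N^d\|k\|_2^2$. Put $\beta:=(4c\|k\|_1^2)^{-1}$, and let $\zeta$ be a standard Gaussian vector. Then
\[
 E_\nu\big[e^{\beta|Bh|^2}\big]=E_\nu E_\zeta\big[e^{\sqrt{2\beta}\,\zeta\cdot Bh}\big]\le E_\zeta\big[e^{c\beta|B^T\zeta|^2}\big]=\prod_i(1-2c\beta s_i^2)^{-1/2}\le e^{2c\beta\sum_is_i^2}.
\]
The entropy inequality gives $E_\mu[|Bh|^2]\le\beta^{-1}H+2cN^d\|k\|_2^2$.
\end{proof}

The next lemma is a variant of the flow lemma of \cite{JM}. We build the flow from P\'olya's urn, as in \cite{LP}.

\begin{lem}\label{l:flow}
For every $\ell\ge1$ there are non-negative functions $m,\phi_1,\dots,\phi_d$ on $\Z^d$, supported in $\{z\in\Z_+^d:|z|_1<2\ell\}$, such that for all $F:\Z^d\to\R$,
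\[
 F(0)=\sum_zm(z)F(z)-\sum_{z,j}\phi_j(z)\big(F(z+e_j)-F(z)\big).
\]
Moreover, $\|m\|_1=1$, $\|m\|_2^2\le C\ell^{-d}$, $\|\phi_j\|_1\le2\ell$ and $\|\phi_j\|_2^2\le Cg_d(2\ell)$.
\end{lem}

\begin{proof}
Let $S_0=0$. Given $S_n=z$, let $S_{n+1}=z+e_j$ with probability $(z_j+1)/(n+d)$. By induction, $S_n$ is uniform on $\{z\in\Z_+^d:|z|_1=n\}$, each point having mass $\pi_n=\binom{n+d-1}{d-1}^{-1}\le C(n+1)^{1-d}$.

Let $\tau$ be independent of $S$ and uniform on $\{\ell,\dots,2\ell-1\}$. Let $m$ be the law of $S_\tau$, and let $\phi_j(z)$ be the probability that the path $S_0,\dots,S_\tau$ steps from $z$ to $z+e_j$. The identity is the expectation of the telescoping sum for $F(S_\tau)-F(0)$. Finally, $m\le\pi_\ell/\ell$, $\|\phi_j\|_1\le E[\tau]$ and $\|\phi_j\|_2^2\le\sum_{n<2\ell}\pi_n$.
\end{proof}

\begin{lem}\label{l:prod}
Let $v\in\cV$, and let $h$ be an admissible family such that $h_x$ does not depend on $\eta_x(v)$. Then for every $\delta>0$ and all large $N$,
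\[
 E_\mu\Big[\sum_xh_x\,\omega_x(v)\Big]\le\delta N^2D(f)+C_\delta\big(H+N^{d-2}g_d(N)\big).
\]
\end{lem}

\begin{proof}
Splitting the torus into $2^d$ boxes and translating, we may assume that $h_x=0$ outside $\{1,\dots,\lceil N/2\rceil\}^d$. Take $\ell=\lfloor N/8\rfloor$ in Lemma \ref{l:flow}. All sites that contribute below then lie in $\{0,\dots,N-1\}^d$, with no wrapping around the torus.

Order the variables by putting first all those of species other than $v$, and then the $\eta_y(v)$ in the lexicographic order of $y$. The function $h_x$ depends only on variables before $(x,v)$. Since $m$ and $\phi_j$ are supported in $\Z_+^d$, the functions $(m*h)_y$ and $k_{y,j}:=(\phi_j*h)_y$ depend only on variables before $(y,v)$.

We now drop $v$. Apply Lemma \ref{l:flow} to $F(z)=\omega_{x+z}$, multiply by $h_x$, sum over $x$ and use \eqref{Theta}. This gives
\begin{equation}\label{split}
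 \sum_xh_x\omega_x=\sum_y\omega_yZ_y-\sum_{y,j}k_{y,j}\Theta_{y,j},
\end{equation}
where
\[
 Z_y:=(m*h)_y+\sum_j(\rho_y-\rho_{y-e_j})\,\omega_{y-e_j}\,k_{y-e_j,j}.
\]
By Lemmas \ref{l:sq} and \ref{l:flow},
\begin{equation}\label{mk}
 E_\mu\Big[\sum_y(m*h)_y^2\Big]+\frac1{N^2}E_\mu\Big[\sum_{y,j}k_{y,j}^2\Big]\le C\big(H+N^{d-2}g_d(N)\big),
\end{equation}
where we used $N^{d-2}g_d(N)\ge1$. The function $Z_y$ depends only on variables before $(y,v)$, and $|\rho_y-\rho_{y-e_j}|\le C/N$. By Lemma \ref{l:mart} and \eqref{mk}, the expectation of the first sum on the right of \eqref{split} is at most $C(H+N^{d-2}g_d(N))$.

For the second sum let $y'=y+e_j$. Since $k_{y,j}$ depends on neither $\eta_y(v)$ nor $\eta_{y'}(v)$, the change of variables $\eta\mapsto\eta^{y,y',v}$ gives
\[
 E_\mu[k_{y,j}\Theta_{y,j}]=E_\nu\Big[k_{y,j}\frac{\eta_y(1-\eta_{y'})}{\rho_y(1-\rho_{y'})}\big(f(\eta^{y,y',v})-f(\eta)\big)\Big].
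\]
Factor the last difference as a difference of squares and apply the Cauchy--Schwarz inequality. As $\nu(\eta^{y,y',v})/\nu(\eta)$ is bounded, we obtain
\[
 \big|E_\mu[k_{y,j}\Theta_{y,j}]\big|\le CD_{y,j,v}^{1/2}\,E_\mu[k_{y,j}^2]^{1/2}\le\delta N^2D_{y,j,v}+\frac C{\delta N^2}E_\mu[k_{y,j}^2].
\]
Summing over $y,j$ and using \eqref{mk} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BG}]
We split the sum into a bounded number of parts, so it suffices to estimate each part for an arbitrary $\delta$. For fixed $j$ and $v$, the quadratic term is covered by Lemma \ref{l:prod} with $h_x=b_{x-e_j,j}(v)\omega_{x-e_j}(v)$.

The vectors $\gamma_q$ span $\cI^\perp$. We can therefore write
\[
 r_x=\Pi r_x+\sum_qc_{x,q}\gamma_q,\qquad|c_{x,q}|\le C .
\]
By Lemma \ref{l:mart}, $E_\mu[\sum_x\Pi r_x\cdot\omega_x]\le H+C\sum_x|\Pi r_x|^2$. It remains to estimate $\sum_xc_{x,q}\gamma_q\cdot\omega_x$ for a fixed $q=(v,w,v',w')$.

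Let $\bar p_x:=E_\nu[p(x,q,\cdot)]$, which is bounded away from zero. Since $\lambda\cdot\gamma_q=0$, we also have $\bar p_x=E_\nu[p(x,\bar q,\cdot)]$. Define the normalized collision current
\[
 W_x:=\frac{p(x,q,\eta)-p(x,\bar q,\eta)}{\bar p_x}.
\]
By \eqref{basic}, and dropping $x$ on the right,
\[
 \frac{p(x,q,\eta)}{\bar p_x}=\prod_{z\in\{v,w\}}\big(1+(1-\rho(z))\omega(z)\big)\prod_{z\in\{v',w'\}}\big(1-\rho(z)\omega(z)\big).
\]
The same formula holds for $\bar q$ with the two pairs exchanged. In the difference the constant terms cancel, and the linear terms add up to $\gamma_q\cdot\omega_x$. Thus
\begin{equation}\label{key}
 \gamma_q\cdot\omega_x=W_x+\sum_{S\subset\{v,w,v',w'\},\ |S|\ge2}\alpha_{x,S}\prod_{z\in S}\omega_x(z)
\end{equation}
with bounded deterministic coefficients $\alpha_{x,S}$.

For each $S$ pick $z_0\in S$. The functions $h_x:=c_{x,q}\alpha_{x,S}\prod_{z\in S\setminus\{z_0\}}\omega_x(z)$ are centered, because $|S|\ge2$, and they do not depend on $\eta_x(z_0)$. So Lemma \ref{l:prod}, applied to the species $z_0$, covers the products in \eqref{key}. For the current, collisions preserve $\nu$, and therefore
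\[
 |E_\mu[W_x]|=\bar p_x^{-1}\Big|E_\nu\big[p(x,q,\eta)\big(f(\eta)-f(\eta^{x,q})\big)\big]\Big|\le CD_{x,q}^{1/2}.
\]
It follows that $E_\mu[\sum_xc_{x,q}W_x]\le\delta N^2D(f)+C\delta^{-1}N^{d-2}$.
\end{proof}

\section{Proof of Theorem \ref{t}(ii): optimality of the range}\label{s:sharp}

Let $d=1$, $a\ge\frac12$ and $\mu^N=\nu_0^N$. Put $\beta:=\e\sqrt N\le1$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
 H(\mu_t^N|\nu_t^N)=o(\beta^2)\qquad\text{for every }t\in[0,T].
\end{equation}
We show that the dynamics creates two-point correlations which are too large for \eqref{contra}.

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the uniform measure on $X_N$, which is invariant. Let $\sigma_x(v):=2\eta_x(v)-1$, and let $\sigma_S$ be the product of these variables over a set $S$ of indices. The $\sigma_S$ are orthonormal. We use Bonami's inequality \cite{Bon},
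\begin{equation}\label{Bon}
 \Big\|\sum_Sc_S\sigma_S\Big\|_4^2\le\sum_S3^{|S|}c_S^2 .
\end{equation}
We also write $\nabla_{x,v}F(\eta):=F(\eta^{x,x+1,v})-F(\eta)$ and $\cE(F):=N^2\sum_{x,v}\|\nabla_{x,v}F\|_2^2$. Then $\cE(F)\le2\langle F,-L_NF\rangle$.

\subsection{A priori bounds}

Let $\Phi_t$ and $\Psi_t$ be the densities of $\mu_t^N$ and $\nu_t^N$ with respect to the uniform measure, and let $w_t:=(\Phi_t-\Psi_t)/\beta$. We have
\[
 \Psi_t=\prod_{x,v}\big(1+(2\rho_x(v)-1)\sigma_x(v)\big),\qquad2\rho_x-1=O(\e),\qquad\rho_{x+1}-\rho_x=O(\e/N).
\]
By \eqref{Bon}, $\|\Psi_t-1\|_4^2\le(1+C\e^2)^{N|\cV|}-1\le C\beta^2$. Exchanging two factors of the product shows that $\|\nabla_{x,v}\Psi_t\|_2\le C\e/N$, so $\cE(\Psi_t)\le C\beta^2$.

The density $\Phi_t$ evolves from $\Phi_0=\Psi_0$ by the adjoint Markov semigroup. Hence $\|\Phi_t-1\|_4\le C\beta$ and $\int_0^T\cE(\Phi_t)\,dt\le\|\Phi_0-1\|_2^2\le C\beta^2$. Therefore
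\begin{equation}\label{w}
 \|w_t\|_4\le C,\qquad\int_0^T\cE(w_t)\,dt\le C,\qquad\|w_t\|_2\to0\ \text{ for each }t .
\end{equation}
The last statement holds because $\|w_t\|_1\to0$ by \eqref{contra} and Pinsker's inequality, and $\|w_t\|_2\le\|w_t\|_1^{1/3}\|w_t\|_4^{2/3}$.

\subsection{A quadratic observable}

The initial momentum is not constant. We can therefore choose a smooth $G:\T\to\R$ and $t\in(0,T]$ with
\[
 I:=\int_0^t\int_\T G(\xi)^2\sum_vv\,\partial_\xi u_v(s,\xi)\,d\xi\,ds\ne0 .
\]
Let $G_x:=G(x/N)$ and $Y:=N^{-1/2}\sum_{x,v}G_x\sigma_x(v)$. The forward equation and the definition of $V_s$ in \eqref{Yau} give
\begin{equation}\label{fwd}
 \beta\langle w_t,Y^2\rangle-\beta\int_0^t\langle w_s,L_NY^2\rangle\,ds=\int_0^tE_{\nu_s^N}[Y^2V_s]\,ds .
\end{equation}

We compute the right-hand side from \eqref{V}. Let $\bar Y:=E_{\nu_s^N}[Y]=O(\beta)$. By independence,
\begin{align*}
 E_{\nu_s^N}[Y^2\omega_x(v)]&=4N^{-1/2}\bar YG_x+4N^{-1}G_x^2\big(1-2\rho_x(v)\big),\\
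 E_{\nu_s^N}[Y^2\omega_x(v)\omega_{x+1}(v)]&=8N^{-1}G_xG_{x+1}.
\end{align*}
In the first line, the first term is $O(\e)$ and independent of $v$, and the second is $O(\e/N)$. The constants belong to $\cI$ and $\Pi R=O(\e^3)$, so \eqref{rb} gives $\sum_vr_x(v)=O(N^{-1})$. The linear part of $V_s$ thus contributes $O(\e)$. By \eqref{J}, $b_{x,1}(v)=\frac12v\,\partial_\xi u_v(s,x/N)+o(1)$ uniformly. Hence the right-hand side of \eqref{fwd} converges to $4I\ne0$.

\subsection{The left-hand side of \eqref{fwd} vanishes}

By \eqref{Bon}, $\|Y\|_4\le C$, so $\langle w_t,Y^2\rangle\to0$. Collisions do not change $Y$. Put $G'_x:=N(G_{x+1}-G_x)$ and $G''_x:=N(G'_x-G'_{x-1})$. A direct computation gives
\[
 L_NY=N^{-1/2}\sum_{x,v}G''_x\sigma_x(v)-\frac B\beta,\qquad B:=\sum_{x,v}vG'_x\,\sigma_x(v)\sigma_{x+1}(v).
\]
Moreover, $0\le L_NY^2-2YL_NY\le C$, because the jumps of $Y$ have size $O(N^{-3/2})$ and total rate $O(N^3)$. Thus $\beta L_NY^2+2YB$ is bounded in $L^2$. By \eqref{w} and dominated convergence, it remains to prove that
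\begin{equation}\label{goal}
 \int_0^t\langle w_s,YB\rangle\,ds\to0 .
\end{equation}

We argue as for the second order Boltzmann--Gibbs principle of \cite{GJ}. For $1\le\ell<N/2$,
\[
 \sigma_{x+1}=\frac1\ell\sum_{z=1}^\ell\sigma_{x+z}+\sum_{z=1}^{\ell-1}\Big(1-\frac z\ell\Big)(\sigma_{x+z}-\sigma_{x+z+1}).
\]
Hence $B=B_\ell+\sum_{y,v}k_{y,v}\,(\sigma_y(v)-\sigma_{y+1}(v))$, where
\[
 B_\ell:=\frac1\ell\sum_{x,v}\sum_{z=1}^\ell vG'_x\sigma_x(v)\sigma_{x+z}(v),\qquad k_{y,v}:=\sum_{z=1}^{\ell-1}\Big(1-\frac z\ell\Big)vG'_{y-z}\sigma_{y-z}(v).
\]
By \eqref{Bon}, $\|B_\ell\|_4\le C\sqrt{N/\ell}$ and $\|k_{y,v}\|_4\le C\sqrt\ell$. Since $k_{y,v}$ does not depend on the sites $y$ and $y+1$,
\[
 \big\langle w_sY,k_{y,v}(\sigma_y(v)-\sigma_{y+1}(v))\big\rangle=-\big\langle\nabla_{y,v}(w_sY),k_{y,v}\sigma_y(v)\big\rangle .
\]
As $|\nabla_{y,v}Y|\le CN^{-3/2}$, H\"older's inequality bounds this in absolute value by $C\sqrt\ell\,(\|\nabla_{y,v}w_s\|_2+N^{-3/2}\|w_s\|_2)$. Summing over $y$ and $v$, we arrive at
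\[
 |\langle w_s,YB\rangle|\le C\sqrt{N/\ell}\,\|w_s\|_2+C\sqrt{\ell/N}\,\cE(w_s)^{1/2}.
\]
Take $\ell=\lfloor\kappa N\rfloor$ and integrate in $s$. Letting $N\to\infty$ and then $\kappa\to0$, we obtain \eqref{goal} from \eqref{w}. The left-hand side of \eqref{fwd} therefore tends to $0$, while the right-hand side tends to $4I\ne0$. This contradiction proves Theorem \ref{t}(ii). \qed

\section{Proofs of the statements on velocity sets}\label{s:V}

\subsection{Proof of Proposition \ref{p:closure}}

The map $\lambda\mapsto\Pi_0[\theta(\lambda_v)-\frac12]$ on $\cA$ is smooth and odd, and its derivative at $0$ is $\frac14$ times the identity. It sends $\tilde\lambda$ to $\e\tilde u$. Hence
\begin{equation}\label{tl}
 \tilde\lambda=4\e\tilde u+O(\e^3).
\end{equation}

(i) For $\tilde u\in\cA$, the function $v\mapsto v\cdot\nabla(\tilde u_v^2)$ is a polynomial of degree at most $3$. Under \eqref{closure}, a solution of \eqref{PDE0} therefore solves \eqref{PDE}. The claim follows from \eqref{main}, \eqref{tl} and \eqref{compare}, used at times $0$ and $t$.

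(ii) By polarization, the polynomials of degree at most $3$ are spanned by the constants and the functions $P(v)=v_j\psi(v)^2$ with $\psi\in\cA$. So we can choose $j$ and $\psi$ with $\zeta:=(\Pi-\Pi_0)P\ne0$. As $\Pi-\Pi_0$ is an orthogonal projection, $P\cdot\zeta=|\zeta|^2$.

Let $u$ and $\tilde u$ be the smooth local solutions of \eqref{PDE} and \eqref{PDE0} with the same initial datum $h\psi$, where $h(\xi):=\sin(2\pi\xi_j)$. At time $0$, the difference $w:=u-\tilde u$ satisfies $w=0$ and $\partial_tw=2\partial_j(h^2)\zeta$. Since $\psi\in\cA$,
\[
 (\partial_t-\Delta)(\psi\cdot w)=2\sum_v\psi(v)\,v\cdot\nabla\big(w_v(u_v+\tilde u_v)\big).
\]
At time $0$ we thus have $\psi\cdot w=\partial_t(\psi\cdot w)=0$ and
\[
 \partial_t^2(\psi\cdot w)=8\,\partial_j\big(h\,\partial_j(h^2)\big)\,P\cdot\zeta=\tfrac{16}3|\zeta|^2\,\partial_j^2(h^3)\not\equiv0 .
\]
Hence $\sum_v\bv u_v(t,\cdot)\ne\bphi(t,\cdot)$ for all small $t>0$.

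By \eqref{compare} and \eqref{tl}, $H(\tilde\nu_0^N|\nu_0^N)=O(N^{d-6a})$. Corollary \ref{c} then shows that the mass-momentum field converges to $\sum_v\bv u_v(t,\cdot)$. If $H(\mu_t^N|\tilde\nu_t^N)$ were $o(N^{d-2a})$, the proof of that corollary would give the limit $\bphi(t,\cdot)$ instead. \qed

\subsection{Two sets to which Theorem \ref{t:NS} applies}\label{s:ex}

For $d=2$ let $\cV$ consist of $0$ and $z_k=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$, $k\in\Z/6\Z$. Then \eqref{iso} holds with $m_2=3$ and $m_4=\frac34$. Because $z_{k-1}+z_{k+1}=z_k+0$, a collision invariant is determined by its values at $0,z_0,z_1$. So $\cI=\cA$.

For $d=3$, the set $\cV=\{v\in\Z^3:4\le|v|^2\le6\}$ is the disjoint union of six faces $\cV_{\pm i}$, on which $v_i=\pm2$ and the other two coordinates lie in $\{-1,0,1\}$. It has the symmetries of the cube, and $\sum v_1^2=96$, $\sum v_1^4=312$, $\sum v_1^2v_2^2=104$. This gives \eqref{iso}.

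Let $\psi\in\cI$. Two disjoint pairs $\{v,v+e_j\}$ and $\{w,w+e_j\}$ in $\cV$ give the collision $(v+e_j,w,v,w+e_j)$, so $\psi$ has the same increment on both. Any two such pairs are disjoint from a third, so all increments in direction $e_j$ agree. After subtracting a linear function, $\psi$ is a constant $c_{\pm i}$ on each face $\cV_{\pm i}$. The collision
\[
 (2,1,0)+(-1,-2,0)=(0,0,2)+(1,-1,-2)
\]
and its reflections give $c_{\pm1}+c_{\pm2}=c_{+3}+c_{-3}$ for all choices of signs. The same holds after permuting the axes. All six constants are therefore equal, and $\cI=\cA$.

\subsection{Proof of Proposition \ref{p:gap}}

As in \cite{BL,MTX}, we reduce the problem to the particle numbers and join each state to one of maximal weight. To find suitable paths for arbitrary $\cV$, we adapt the Graver basis argument from separable convex integer programming \cite{MSW}; compare also \cite{SW}.

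Put $L:=|\Lambda_M|$ and $n:=2|\cV|$. For a configuration, let $\bk\in\Z_+^n$ list the number of particles and the number of holes of each species. Exclusion jumps connect all configurations with the same $\bk$. So $Y$ is a union of such sets $Y_\bk$, and $\pi(\bk):=\nu(Y_\bk)$ is proportional to $\prod_i1/k_i!$.

A collision $(v,w,v',w')$ is possible in some configuration of $Y_\bk$ exactly when four coordinates of $\bk$ are positive: those for the particles $v,w$ and the holes $v',w'$. It lowers these by one and raises the four opposite coordinates by one. Call this a \emph{move}, and define moves by the same rule on all of $\Z_+^n$. They generate an equivalence relation $\sim$ which does not depend on $M$. A sequence of moves stays possible if a fixed vector of $\Z_+^n$ is added to all its terms. The vectors occurring in $Y$ form one equivalence class $\cK$, with $|\cK|\le(L+1)^{|\cV|}$. Within $\cK$, a move changes $\pi$ by a factor between $L^{-4}$ and $L^4$.

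\medskip\noindent\emph{Step 1: paths.}
Consider the set of triples $(c,b,b')\in(\Z_+^n)^3$ with $b\ne b'$ and $c+b\sim c+b'$. By Dickson's lemma, any subset of $\Z_+^{3n}$ has finitely many minimal elements for the coordinatewise order. So there is an integer $r=r(\cV)\ge1$ such that, for every minimal triple, $c+b$ and $c+b'$ are joined by at most $r$ moves.

Let $\bk^*$ maximize $\pi$ on $\cK$, and let $\bk\in\cK\setminus\{\bk^*\}$. The triple $(\bk\wedge\bk^*,(\bk-\bk^*)_+,(\bk^*-\bk)_+)$ belongs to our set, so it dominates a minimal triple $(c,b,b')$. Then $\bk\ge c+b$ and $\bk^*\ge c+b'$. Hence $\bk':=\bk-b+b'$ is reached from $\bk$ in at most $r$ moves, and $\bk'':=\bk^*-b'+b$ lies in $\cK$.

In each coordinate, $k_i'$ and $k_i''$ lie between $k_i$ and $k_i^*$, and $k_i'+k_i''=k_i+k_i^*$. The factorial is log-convex, so $\pi(\bk')\pi(\bk'')\ge\pi(\bk)\pi(\bk^*)$. Since $\pi(\bk'')\le\pi(\bk^*)$, it follows that $\pi(\bk')\ge\pi(\bk)$. Also $|\bk'-\bk^*|_1<|\bk-\bk^*|_1$. Iterating, we join $\bk$ to $\bk^*$ by at most $nLr$ moves, along which $\pi\ge L^{-4r}\pi(\bk)$.

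\medskip\noindent\emph{Step 2: one move.}
Let $F(\bk):=E_\nu[f|Y_\bk]$ and $\cE_M:=\langle f,-\cL_Mf\rangle_\nu$. The symmetric simple exclusion process in $\Lambda_M$ has a spectral gap of at least $cM^{-2}$, uniformly in the number of particles \cite{Qua}. By tensorization over the species,
\[
 W:=\sum_{\bk\in\cK}\pi(\bk)\Var_\nu(f|Y_\bk)\le CM^2\cE_M .
\]
Let $\bk\to\bk'$ be a move in $\cK$ given by $q$, and put $S:=\{\eta\in Y_\bk:p(0,q,\eta)=1\}$. Then $\nu(S)\ge L^{-4}\pi(\bk)$, and $\eta\mapsto\eta^{0,q}$ maps $S$ injectively into $Y_{\bk'}$. For $\eta\in S$ write
\[
 F(\bk)-F(\bk')=\big(F(\bk)-f(\eta)\big)+\big(f(\eta)-f(\eta^{0,q})\big)+\big(f(\eta^{0,q})-F(\bk')\big).
\]
Squaring and summing over $S$ with the weights $\nu(\eta)$, we get
\[
 \pi(\bk)\big(F(\bk)-F(\bk')\big)^2\le3L^4(W+2\cE_M)\le CL^4M^2\cE_M .
\]

\medskip\noindent\emph{Step 3: conclusion.}
The Cauchy--Schwarz inequality along the paths of Step 1 yields
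\[
 \Var_\nu(f)\le W+\sum_{\bk\in\cK}\pi(\bk)\big(F(\bk)-F(\bk^*)\big)^2\le C(L+1)^{|\cV|}(nLr)^2L^{4r+4}M^2\cE_M .
\]
Since $L=(2M+1)^d$, this proves Proposition \ref{p:gap}. \qed

\end{document}
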